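\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{challenge}{Challenge}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Grope cobordism and torsion in Feynman diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conant and Teichner identified the group of knots modulo grope cobordism of class $k$, tensored with $\Q$, with a space of Feynman diagrams. We determine up to a constant factor which primes have to be inverted for such an identification. It suffices to invert the primes $p\le k-2$, and one must invert all primes $p<k/C$. In particular, no proper subring of $\Q$ works for all $k$. We also show that the surgery map from diagrams to knots has $p$-torsion in its kernel for every odd prime $p$. This is caused by three-loop diagrams with an odd number of legs, which vanish rationally but not integrally. The same diagrams give chord diagrams that differ from their reverses modulo the 4T relation.
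\end{abstract}
\maketitle

\section{Introduction}

Two knots in 3-space are {\em grope cobordant of class $k$} if together they bound an embedded grope of class $k$. Conant and Teichner introduced this relation in \cite{ct1}, where they showed that the quotient $\K/G_k$ of the monoid of knots is a finitely generated abelian group. In \cite{ct2} they compared it with the group $\B^g_{<k}=\bigoplus_{j<k}\B^g_j$ of connected uni-trivalent diagrams, graded by the grope degree. Clasper surgery gives epimorphisms
$$
\Phi^g_j:\B^g_j\twoheadrightarrow \G_j:=G_j/G_{j+1},
$$
and the main theorem of \cite{ct2} states that the Kontsevich integral $Z^g_{<k}$ induces an isomorphism
\begin{equation}\label{eq:ct}
\K/G_k\otimes\Q\cong\B^g_{<k}\otimes\Q .
\end{equation}

In this paper we ask how much of $\Q$ is needed in (\ref{eq:ct}). The calculation $\K/G_4\cong\Z$ of \cite{ct2} shows that $2$ has to be inverted, and one might hope that this is the only obstacle. In fact every prime is harmless for a while and then becomes an obstacle, and the change happens in a class comparable to the prime.

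\begin{theorem}\label{main}
For every prime $p$ there is an integer $k(p)$ such that
$$
\K/G_k\otimes\Zp\cong\B^g_{<k}\otimes\Zp\quad\text{if and only if}\quad k\le k(p).
$$
In this range the isomorphism can be chosen to be filtered and to invert the maps $\Phi^g_j$. There is a constant $C$ such that, for all $p$,
$$
p+1\le k(p)\le Cp .
$$
Moreover $k(2)=3$, and $k(p)\le 33p$ for all but finitely many $p$.
\end{theorem}

\begin{corollary}\label{rings}
For every $k\ge2$ there is an isomorphism
$$
\K/G_k\otimes\Z[\tfrac1{(k-2)!}]\cong\B^g_{<k}\otimes\Z[\tfrac1{(k-2)!}].
$$
A subring of $\Q$ over which $\K/G_k$ and $\B^g_{<k}$ become isomorphic contains $1/p$ for every prime $p<k/C$.
\end{corollary}

The closest earlier result is due to Boavida de Brito and Horel \cite{bh}. They computed the group of knots modulo Vassiliev $n$-equivalence at a prime $p$ for $n\le p+1$. We deduce the lower bound for $k(p)$ from their theorem by a short argument.

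The upper bound needs new relations in $\K/G_k$. We obtain them from the diagrams with beads of Garoufalidis and Rozansky \cite{gr}. These describe knots in homology spheres, so we first construct an integral retraction from such knots to $\K/G_k$. The other ingredient is the element which Patureau-Mirand \cite{pm} built from Vogel's zero divisor \cite{vo} to show that the hair map is not injective. We show that this element is visible $p$-adically, and that it prevents the grope filtration from splitting.

Theorem~\ref{main} leaves room for the possibility that the maps $\Phi^g_j$ are injective away from $2$, and that only the extensions go wrong. A calculation with three loops rules this out. It also gives a version of (\ref{eq:ct}) which holds in all classes.

\begin{theorem}\label{three}
\begin{itemize}
\item[(a)] For every $k$, consider the part of $Z^g_{<k}$ with at most three loops as a map on $\K/G_k\otimes\Z[\frac16]$. Its kernel is spanned by the surgeries on the unknot along simple claspers with at least four loops.
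\item[(b)] For every odd prime $p$, the kernel of $\Phi^g_j$ contains $p$-torsion for infinitely many $j$. The smallest such $j$ is less than $4p^3$.
\end{itemize}
\end{theorem}

Related phenomena are known for other objects: see \cite{st} for a mod $2$ weight system on string links which does not integrate, and \cite{nss} for the kernel of the surgery map for homology cylinders.

Part (b) comes from diagrams with an odd number of legs. It is conjectured that all of these vanish over $\Q$, which would mean that rational Vassiliev invariants cannot tell a knot from its reverse. Moskovich and Ohtsuki \cite{mo} proved the conjecture for three loops, and Kuperberg \cite{ku} for four. We find that over $\Z[\frac12]$ the odd three-loop diagrams form the $SL_3(\Z)$-coinvariants of a polynomial ring in odd degrees, and these contain $p$-torsion for every odd $p$. As a result, the integral form of the conjecture fails for ordinary chord diagrams. Let $\A^I$ be the group of chord diagrams modulo 4T and separated diagrams, and let $\rho$ reverse the orientation.

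\begin{theorem}\label{chords}
For every prime $p\ge5$ there are, in infinitely many degrees, nonzero weight systems $W:\A^I\to\F_p$ with $W\circ\rho=-W$. In particular, some chord diagram is not equal to its reverse modulo the integral 4T relations.
\end{theorem}

\begin{corollary}\label{either}
Either $\A^I$ has $p$-torsion for every prime $p\ge5$, or some rational Vassiliev invariant distinguishes a knot from its reverse.
\end{corollary}

We do not find the exact value of $k(p)$ for odd $p$, and we do not compute $\K/G_k\otimes\Zp$ beyond that value. The integral question for capped gropes stays open. So does Conjecture~4.5 of \cite{ct2}, which assumes that $\A^I$ is torsion free; Corollary~\ref{either} shows what this assumption would imply if it held in all degrees.

\begin{challenge}
Determine the asymptotic behavior of $k(p)/p$, and decide which alternative holds in Corollary~\ref{either}.
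\end{challenge}

\tableofcontents

\section{Gropes, claspers and beaded diagrams}

\subsection{Basic notions}\label{sec:basic}

We use the clasper terminology of \cite{ha} and \cite{ct2}. A connected diagram with first Betti number $\ell$ (the number of {\em loops}) and with $u\ge1$ legs has Vassiliev degree $v=\ell+u-1$ and grope degree $g=2\ell+u-1$. The groups $\B^v_s$ and $\B^g_j$ are spanned by such diagrams with $v=s$, respectively $g=j$, modulo AS and IHX. As in \cite{ct2}, diagrams with $v<2$ are discarded. We write $U$ for the unknot and $G^c_k$ for the filtration by capped gropes, so that $\K/G^c_k$ is the group of knots modulo Vassiliev $(k-1)$-equivalence. We need the following results of \cite{ct1,ct2}.

\begin{itemize}
\item[(G1)] Surgery on a simple clasper is trivial in $\K/G_k$ if $g\ge k$, and in $\K/G^c_k$ if $v\ge k$. Also $G_j\subset G^c_{\lfloor j/2\rfloor+1}$ \cite[Prop.~4.1]{ct2}.
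\item[(G2)] The map $\Phi^g_j$ sends a diagram to $\pm U_C$, for any simple clasper $C$ on $U$ with this diagram. It is onto and has finite kernel \cite[Lemmas 3.2 and 3.6]{ct2}.
\item[(G3)] If the simple clasper $C$ has $\ell$ loops, then $Z^g_{<k}(U_C)$ has no terms with fewer than $\ell$ loops \cite[Prop.~3.3]{ct2}.
\end{itemize}

\subsection{Diagrams with coefficients}\label{sec:coeff}

Let $\Bbbk$ be a subring of $\Q$ containing $\frac12$. We denote by $\B_{\ell,u}$ the $\Bbbk$-module of connected diagrams with $\ell$ loops and $u$ legs.

Let $\ell\ge2$, and let $M$ be a $\Bbbk[GL_\ell(\Z)]$-module. We define a module $\D_\ell(M)$ with generators $\Gamma(m)$, linear in $m\in M$. Here $\Gamma$ is a connected, vertex oriented, trivalent graph with an identification $H^1(\Gamma;\Z)\cong\Z^\ell$. A change of the identification acts on $m$. The remaining relations are AS and IHX, where the cohomology groups of the three graphs in an IHX relation are identified by collapsing the middle edge. Rationally these are the twisted Jacobi spaces of \cite{ku}. The functor $\D_\ell$ is right exact.

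Let $S^u$ be the $u$-th symmetric power of $\Bbbk^\ell$. Let $R$ be the group ring of $\Z^\ell$ over $\Bbbk$, with basis $X^\alpha$, and let $I$ be its augmentation ideal. Then
$$
R=\Bbbk\oplus I\quad\text{and}\quad I^u/I^{u+1}=S^u
$$
as $GL_\ell(\Z)$-modules. The elements of $\D_\ell(R)$ are the diagrams with beads. An oriented edge $e$ defines a class $x_e\in H^1(\Gamma;\Z)$, and we put $X_e=X^{x_e}$. The classes of the edges outside a spanning tree form a basis. The next lemma is well known over $\Q$, see \cite{mo,ku}; we check that only $2$ needs to be inverted.

\begin{lemma}\label{legs}
\begin{itemize}
\item[(a)] $\B_{0,u}=0$ and $\B_{\ell,1}=0$. The module $\B_{1,u}$ is zero for odd $u$, and is free on the wheel for even $u$.
\item[(b)] For $\ell\ge2$ we have $\B_{\ell,u}\cong\D_\ell(S^u)$, where $\Gamma(x_{e_1}\cdots x_{e_u})$ corresponds to $\Gamma$ with legs on the edges $e_1,\dots,e_u$.
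\item[(c)] $\D_\ell(M)$ is generated by graphs without separating edges.
\end{itemize}
\end{lemma}

\begin{proof}
A diagram in which two legs meet at a vertex is zero by AS. This disposes of trees, and shows that all other diagrams are circles or trivalent graphs with legs attached directly to their edges. An odd wheel is zero because of its reflection, and an even wheel is detected by the Alexander polynomial. In a diagram with one leg, slide one of the two edges meeting the leg across the rest of the diagram using IHX. The result has an edge joining a vertex to itself, so it is zero by AS. This proves (a).

For (b), note that AS at a leg gives $x_{\bar e}=-x_e$ for the reversed edge, and that IHX between a leg and a vertex of $\Gamma$ gives the coboundary relation at this vertex. The other IHX relations at legs become trivial. What remains are the AS and IHX relations of $\Gamma$ itself. These agree on the two sides, since every polynomial can be written without using the middle edge.

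For (c), choose a separating edge with an endpoint on a cycle. The other two terms of its IHX relation have fewer separating edges.
\end{proof}

\subsection{Comparing a module with its graded quotients}

For a finitely generated $\Zp$-module $B$ and $\nu\ge1$, put $\|B\|_\nu=\len(B/p^\nu B)$.

\begin{lemma}\label{count}
Let $A$ be a finitely generated $\Zp$-module with a finite filtration, and let finitely generated modules $B_i$ map onto its graded quotients. Then $\|A\|_\nu\le\sum_i\|B_i\|_\nu$. The following are equivalent:
\begin{itemize}
\item[(i)] $A\cong\bigoplus_iB_i$ as abstract modules.
\item[(ii)] $\|A\|_\nu=\sum_i\|B_i\|_\nu$ for all $\nu$.
\item[(iii)] The given maps are isomorphisms and the filtration splits.
\end{itemize}
\end{lemma}

\begin{proof}
An epimorphism cannot increase $\|\cdot\|_\nu$, and it is an isomorphism if it preserves all of these numbers. For $A'\subset A$ we have $\|A\|_\nu\le\|A'\|_\nu+\|A/A'\|_\nu$, with equality exactly when $A'/p^\nu A'\to A/p^\nu A$ is injective. If this holds for all $\nu$, then $A'$ is a pure submodule and hence a direct summand. Induction gives the inequality and (ii)$\Rightarrow$(iii). The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear.
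\end{proof}

\section{The null degree}

Throughout this section we fix $k$ and put $A=\K/G_k\otimes\Bbbk$. Our goal is Corollary~\ref{filtration}, which bounds $A$ from above by diagrams with beads.

\subsection{Knots in homology spheres}

Recall that {\em $Y_m$-equivalence} of 3-manifolds is generated by surgeries on tree claspers with $m$ nodes and arbitrary leaves. It is implied by $Y_{m+1}$-equivalence, and it can always be realized by a single surgery on a disjoint union of such trees. Integral homology spheres modulo $Y_m$-equivalence form a group under connected sum. See \cite{ha} or the survey \cite{ma}.

Consider pairs $(M,K)$, where $K$ is an oriented knot in an oriented integral homology sphere. We write $\approx$ for the relation given by $Y_k$-equivalence in the complement of the knot.

\begin{lemma}\label{retract}
There is an invariant $\kappa(M,K)\in\K/G_k$ which is additive under connected sum and constant on $\approx$-classes. If $K$ lies in a ball of $M$, then $\kappa(M,K)$ is its knot type.
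\end{lemma}

\begin{proof}
We first show that $(S^3,K)\approx(S^3,K')$ implies $K=K'$ in $\K/G_k$. Let $E$ be a disjoint union of trees with $k$ nodes such that $(S^3_E,K)\cong(S^3,K')$. A regular neighborhood of a tree is a handlebody with one handle for each leaf. So we can move $K$ into a ball disjoint from $E$ by an isotopy of $S^3$ which crosses $E$ finitely many times, each time in a leaf. Regard the intermediate knots as knots in $S^3_E\cong S^3$. The first has the knot type $K'$, and the last has the knot type $K$. Consecutive ones differ by a band sum with the meridian of a leaf.

After surgery, this meridian bounds an embedded grope of class $k+1$ inside the neighborhood of its tree. This is the construction by which \cite{ct1} turns a clasper into a grope. Cut the tree into Y's joined by Hopf pairs of leaves. The meridian of one leaf of a Y bounds a punctured torus whose symplectic basis is parallel to the other two leaves, and a leaf of a Hopf pair is a meridian of its partner, so one can iterate. Hence consecutive knots are grope cobordant of class $k+1$, which proves the claim.

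Given $(M,K)$, choose $M'$ such that $M\#M'$ is $Y_k$-equivalent to $S^3$. Then $(M\#M',K)\approx(S^3,K')$ for some $K'$, and we put $\kappa(M,K)=K'$. Any two choices of $M'$ are $Y_k$-equivalent, so the claim shows that $\kappa$ is well defined. The stated properties follow from the definition.
\end{proof}

\subsection{Clasper moves and the null degree}

Following \cite{gr}, we call a clasper in $S^3\setminus U$ {\em null} if all of its leaves have linking number zero with $U$. For a disjoint union $E$ of null trees, each with at least one node, put $\kappa(E)=\kappa(S^3_E,U)\in A$. Let $N^m\subset A$ be the span of all differences
$$
\kappa(E\cup T)-\kappa(E),
$$
where the null tree $T$ has at least $m$ nodes. By Lemma~\ref{retract} we have $N^k=0$.

We use the following standard moves on a tree $T$ with $m\ge1$ nodes. They hold up to $Y_{m+1}$-equivalence in any compact oriented 3-manifold; see \cite{ha}, \cite[Sec.~4]{ggp}, \cite[Sec.~2.3]{me} and \cite{ma}, and also \cite{cst} for (M4).
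\begin{itemize}
\item[(M1)] An edge may be slid along any framed knot disjoint from $T$.
\item[(M2)] If a leaf is cut into two halves, then $T$ may be replaced by two parallel copies, each of which uses one half.
\item[(M3)] $T$ cancels a parallel copy with a half twist in one edge.
\item[(M4)] Parallel copies of the three terms of an IHX relation, with the usual signs, cancel.
\item[(M5)] A crossing may be changed between $T$ and another tree which has at least one node.
\end{itemize}

Suppose that the trees are null, and that so are the knot in (M1) and the halves in (M2). Then the move takes place in a handlebody all of whose loops have linking number zero with $U$. Applying it inside this handlebody, we see that the trees which realize the $Y_{m+1}$-equivalence are null. Hence the move changes $\kappa$ only by an element of $N^{m+1}$.

\begin{lemma}\label{separate}
If $T$ has $m$ nodes, then $\kappa(E\cup T)\equiv\kappa(E)+\kappa(T)\mod N^{m+1}$.
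\end{lemma}

\begin{proof}
Think of $U$ as the vertical axis in $\mathbb R^3$, and translate $T$ upwards until a horizontal plane separates it from $E$. This involves finitely many moves (M5), and it affects neither $\kappa(E)$ nor $\kappa(T)$. In the final position, surgery gives a connected sum of pairs, and $\kappa$ is additive.
\end{proof}

Thus $N^m/N^{m+1}$ is generated by the classes $\langle T\rangle$ of $\kappa(T)$, for null trees $T$ with $m$ nodes. The class $\langle T\rangle$ is additive under (M2), changes sign under a half twist, and satisfies IHX. By (M1) it is unchanged by a full twist in an edge, and by a crossing change between an edge and any part of $T$.

\subsection{Maps relating beaded diagrams and gropes}

Let $\Gamma$ be a connected trivalent graph with $\ell$ loops, and let $\alpha\in H^1(\Gamma;\Z)$. Embed the oriented thickening of $\Gamma$ in $S^3\setminus U$ so that the linking numbers of its cycles with $U$ are given by $\alpha$. This is a clasper without leaves. Inserting small Hopf pairs in the edges outside a spanning tree does not change the surgery, and gives a null tree $T$ with $2\ell-2$ nodes. Define
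$$
\psi(\Gamma(X^\alpha))=\langle T\rangle .
$$
Parts (a) and (b) of the next proposition follow the pattern of \cite{ggp} and \cite{gr}.

\begin{proposition}\label{beads}
Let $\ell\ge2$.
\begin{itemize}
\item[(a)] The map $\psi:\D_\ell(R)\to N^{2\ell-2}/N^{2\ell-1}$ is well defined, and $\psi(\Gamma(1))=0$.
\item[(b)] $\psi$ is onto, and $N^{2\ell-3}=N^{2\ell-2}$.
\item[(c)] Let $e_1,\dots,e_u$ be edges outside a spanning tree, with repetitions allowed. For every $\alpha$ there is a simple clasper $C$ on $U$ with diagram $\Gamma(x_{e_1}\cdots x_{e_u})$ such that $U_C\in N^{2\ell-2}$ and
$$
\psi\Big(\Gamma\Big(X^\alpha\prod_i(X_{e_i}-1)\Big)\Big)=\pm U_C .
$$
\end{itemize}
\end{proposition}

\begin{proof}
Part (a): Two embeddings with the same $\alpha$ are homotopic in $S^3\setminus U$. So they differ by crossing changes between edges and by full twists. Reversing a cyclic order amounts to three half twists, which gives AS. For IHX, use a spanning tree containing the middle edge. If $\alpha=0$, we can embed $\Gamma$ in a ball disjoint from $U$. Then $U$ remains an unknot in a ball after the surgery, and $\kappa$ vanishes.

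Part (b): Let $T$ be a null tree with $m$ nodes. Call a leaf {\em free} if it bounds a disk whose interior misses $U$ and all leaves; its framing is arbitrary. If $T$ has a free leaf, clear the edges out of the disk by crossing changes. Turning the disk over now inserts a half twist in the adjacent edge. Hence $2\langle T\rangle=0$, and so $\langle T\rangle=0$.

Any leaf $\lambda$ is null-homotopic in $S^3\setminus U$. So it can be made free by crossing changes with edges and leaves. Those with edges have no effect. A crossing change with a leaf $\lambda'$ is a band sum with a small meridian of $\lambda'$. By (M2) it changes $\langle T\rangle$ by $\pm\langle T'\rangle$, where $T'$ has this meridian in place of $\lambda$. If $\lambda'=\lambda$, then the new leaf is free in $T'$. Otherwise, cut $\lambda'$ into a small loop which forms a Hopf pair with the new leaf, and a remainder. The summand which uses the remainder has a free leaf.

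Therefore $\langle T\rangle$ is a combination of trees in which $\lambda$ belongs to a small Hopf pair. Repeat this with the remaining leaves, keeping the homotopies away from the Hopf pairs already made. At the end all leaves are paired. If $m$ is odd, this is impossible, and so $\langle T\rangle=0$. If $m$ is even, each summand is a trivalent graph, and up to half twists it is one of those used to define $\psi$.

Part (c): Let $T$ be a tree as in the definition of $\psi$. For each $i$, attach a leg next to one leaf $\lambda$ of the Hopf pair on $e_i$, ending in a small meridian of $U$. This gives a simple clasper $C$ with the required diagram.

By Habiro's move 10 \cite{ha}, a node which carries two leaves can be replaced by a single leaf, namely the boundary of the punctured torus plumbed from these two. For $\lambda$ and a meridian of $U$, the new leaf is null. It is the band sum of two oppositely oriented parallel copies of $\lambda$, along a band which runs once around $U$. Doing this for all legs in turn converts $C$ into a null tree with $2\ell-2$ nodes. Thus $U_C\in N^{2\ell-2}$.

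Now cut the bands by (M2). Each cut gives two summands of opposite signs, in which the edge $e_i$ differs by one turn around $U$. So each leg contributes a factor $X_{e_i}-1$, up to a sign and a power of $X_{e_i}$. These powers are absorbed by the choice of the embedding of $\Gamma$.
\end{proof}

The elements in (c) span $I^u$, and $U_C=0$ in $A$ if $2\ell+u-1\ge k$. Hence $\psi$ factors through
$$
Q_\ell:=\D_\ell(I/I^{k-2\ell+1}),
$$
which we take to be zero if $k\le2\ell$.

\begin{corollary}\label{filtration}
The finite filtration $A\supset N^2\supset N^4\supset\cdots$ has the following properties.
\begin{itemize}
\item[(a)] The grope filtration of $A/N^2$ has graded pieces which are quotients of the modules $\B_{1,u}$ with $u+1<k$.
\item[(b)] For $\ell\ge2$, the module $N^{2\ell-2}/N^{2\ell}$ is a quotient of $Q_\ell$. The filtration of $Q_\ell$ by powers of $I$ has graded pieces which are quotients of the modules $\B_{\ell,u}$ with $2\ell+u-1<k$.
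\item[(c)] $N^{2\ell-2}$ is spanned by knots $U_C$, where $C$ is simple with at least $\ell$ loops.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (b) and (c) follow from Proposition~\ref{beads}, Lemma~\ref{legs}(b) and right exactness. For (a), use (G2). Trees vanish, and the diagrams with at least two loops are spanned by those of Proposition~\ref{beads}(c), whose claspers give elements of $N^2$.
\end{proof}

\section{The range of a prime}

We now prove Theorem~\ref{main}. Apply Lemma~\ref{count} to the grope filtration of $\K/G_k\otimes\Zp$ and the maps $\Phi^g_j$. It shows that an abstract isomorphism with $\B^g_{<k}\otimes\Zp$ exists exactly when the $\Phi^g_j\otimes\Zp$ with $j<k$ are isomorphisms and the filtration splits. This condition passes from $k$ to all smaller classes. So the integer $k(p)$ exists, provided that the condition fails for some $k$, and the isomorphisms can be chosen as stated.

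The group $\B^g_2\cong\Z/2$ is generated by the Y, while $\K/G_3\cong\Z/2$ and $\K/G_4\cong\Z$ by \cite[Thm.~4.2]{ct2}. Hence $k(2)=3$. For the rest of this section $p$ is odd and $\Bbbk=\Zp$.

\subsection{Removing the oriented line}

We need a truncated inverse of Bar-Natan's averaging map \cite{bn}. Conant showed that for $s\ge3$ the group $\A^I_s$ is presented over $\Z$ by the trees of degree $s$ attached to an oriented line, modulo AS, IHX and STU$^2$ \cite[Sec.~3]{co}. An STU$^2$ relation equates two STU expansions into trees of one connected one-loop diagram.

\begin{lemma}\label{pbw}
For $s\ge3$ and $q\le\min(p-2,s)$ there is an epimorphism
$$
\sigma:\A^I_s\otimes\Bbbk\twoheadrightarrow\bigoplus_{\ell\le q}\B_{\ell,\,s+1-\ell}.
$$
It turns $\rho$ into multiplication by $(-1)^u$ on $\B_{\ell,u}$.
\end{lemma}

\begin{proof}
Let $\mathfrak f$ be the free Lie algebra on $y_1,\dots,y_u$. The inverse of the symmetrization $S(\mathfrak f\otimes\Q)\to U(\mathfrak f\otimes\Q)$ is given by
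\begin{equation}\label{eq:pbw}
y_1\cdots y_u\longmapsto\sum_\pi\prod_{b\in\pi}\epsilon(b).
\end{equation}
Here $\pi$ runs over the partitions of $\{1,\dots,u\}$, and $\epsilon(b)$ is the first Eulerian idempotent applied to the subword indexed by $b$. It is a Lie element with coefficients in $\Z[1/|b|!]$, see \cite[Ch.~3]{re}.

Let $D$ be a connected diagram attached to the line along $u$ legs. For each $\pi$, remove the line and graft the trees $\epsilon(b)$ onto these legs. This creates $u-|\pi|$ new loops. Let $\sigma(D)$ be the sum of all terms with at most $q$ loops. In these terms $|b|\le q+1<p$, so the coefficients lie in $\Bbbk$.

Clearly $\sigma$ respects AS and IHX. The map (\ref{eq:pbw}) respects the relation $ab-ba=[a,b]$, and the multilinear part of $S(\mathfrak f)$ is torsion free. Therefore $\sigma$ respects every STU relation among connected diagrams. In particular it respects STU$^2$, and it is defined on $\A^I_s\otimes\Bbbk$.

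If $D$ has a loop, then by IHX we may assume that some leg is attached to a cycle. The STU relation at this leg gives connected diagrams with fewer loops. By induction, $\sigma(D)$ lies in the span of the images of trees. Since $\sigma(D)$ is the underlying diagram of $D$ plus terms with more loops, $\sigma$ is onto. Finally, $\rho$ acts on words as the antipode, which is $(-1)^i$ on $S^i(\mathfrak f\otimes\Q)$.
\end{proof}

\subsection{The lower bound}

The result of Boavida de Brito and Horel \cite[Thm.~A]{bh} states that
$$
\K/G^c_{n+1}\otimes\Zp\cong\bigoplus_{s\le n}\A^I_s\otimes\Zp\qquad\text{for } n\le p+1 .
$$

\begin{proposition}\label{lower}
$k(p)\ge p+1$.
\end{proposition}

\begin{proof}
For $2\le s\le p-1$, the module $\A^I_s\otimes\Bbbk$ maps onto $\B^v_s\otimes\Bbbk$. For $s\ge3$ this is Lemma~\ref{pbw} with $q=s-1$, because $\B_{s,1}=0$. For $s=2$ both modules are free of rank one. Hence $A'=\K/G^c_p\otimes\Bbbk$ satisfies
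$$
\|A'\|_\nu\ge\sum_{s<p}\|\B^v_s\otimes\Bbbk\|_\nu .
$$
Filter $A'$ by the images of the $G_j$. By (G1) and (G2), this filtration is finite, and its $j$-th graded piece is a quotient of the sum of the $\B_{\ell,u}$ with $g=j$ and $v<p$. By Lemma~\ref{count} the inequality above is an equality, and $A'/G_k$ is isomorphic to the sum of the $\B_{\ell,u}$ with $g<k$ and $v<p$.

Let $k\le p+1$. A nonzero $\B_{\ell,u}$ with $g<k$ has $\ell\ge1$, and therefore $v<p$. So $A'/G_k\cong\B^g_{<k}\otimes\Bbbk$. This module is a quotient of $A=\K/G_k\otimes\Bbbk$, and thus $\|A\|_\nu\ge\|\B^g_{<k}\otimes\Bbbk\|_\nu$. Now apply Lemma~\ref{count} to $A$.
\end{proof}

\subsection{The upper bound}

Vogel's algebra $\Lambda$ consists of the antisymmetric connected diagrams with three legs, over $\Q$. It acts on connected diagrams by insertion at any trivalent vertex. A bubble on an edge next to a vertex acts as $2t$, where $t\in\Lambda$ is the triangle. Vogel proved that the connected trivalent graphs form a free $\Lambda$-module on the theta graph $\Theta$, and that there is an element $r\ne0$ of degree $15$ with $tr=0$. See \cite[Sec.~8]{vo} and \cite[Sec.~1.1]{pm}.

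Represent $r$ by an integral combination of diagrams, insert it at a vertex of $\Theta$, and let $e$ be one of the three original edges. The resulting combination $r\Theta$ of graphs with $17$ loops is rationally nonzero. For $u\ge1$, the diagram $r\Theta(x_e^u)$ contains the three-legged subdiagram $2tr$. It consists of $r$, the bubble formed by the other two edges, and the adjacent leg. After multiplying $r$ by an integer, this subdiagram vanishes modulo the integral AS and IHX relations. Hence
\begin{equation}\label{eq:hair}
r\Theta(x_e^u)=0\in\D_{17}(S^u)\qquad\text{for all }u\ge1 .
\end{equation}
This is Patureau-Mirand's observation that
$$
\xi=r\Theta(X_e-1)\in\D_{17}(I)
$$
lies in the kernel of the hair map \cite{pm}. Choose, independently of $p$, an integer valued function $w$ on trivalent graphs with $17$ loops which satisfies AS and IHX and has $w(r\Theta)\ne0$. Let $v_p$ denote the $p$-adic valuation, and put $a=v_p(w(r\Theta))$.

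\begin{proposition}\label{upper}
$k(p)\le(33+2a)p$.
\end{proposition}

\begin{proof}
Suppose that $A\cong\B^g_{<k}\otimes\Bbbk$. Put
$$
n=k-33,\qquad n_0=(17+a)(p-1)+1,\qquad h=16+a .
$$
It suffices to show that $n\le(33+2a)(p-1)$, and we may assume that $n\ge n_0$.

{\em Step 1: A splitting.} By Corollary~\ref{filtration} and Lemma~\ref{count},
$$
\|A\|_\nu\le\sum_u\|\B_{1,u}\|_\nu+\sum_{\ell\ge2}\|Q_\ell\|_\nu\le\|\B^g_{<k}\otimes\Bbbk\|_\nu .
$$
The outer terms are equal. So Lemma~\ref{count} shows that the filtration of each $Q_\ell$ by powers of $I$ splits. In particular, the projection
\begin{equation}\label{eq:split}
Q_{17}=\D_{17}(I/I^n)\longrightarrow\D_{17}(I/I^{n_0})
\end{equation}
has a section.

{\em Step 2: The element $p^h\xi$ vanishes in $\D_{17}(I/I^{n_0})$.} For $1\le u<n_0$ put $b_u=\lfloor(n_0-1-u)/(p-1)\rfloor$, and define
$$
\theta_u(\alpha_1\cdots\alpha_u)=p^{b_u}\prod_i\log X^{\alpha_i},
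\qquad\text{where}\quad \log X=-\sum_{j\ge1}\frac{(1-X)^j}j .
$$
This is a $GL_{17}(\Z)$-equivariant map from $S^u$ to $(I/I^{n_0})\otimes\Q$. Since $v_p(j)\le v_p(j!)\le(j-1)/(p-1)$, it takes values in the torsion free module $I/I^{n_0}$. The same estimate gives
$$
b_u+v_p(u!)\le\lfloor(n_0-2)/(p-1)\rfloor=h .
$$
The exponential series now shows that
$$
p^h(X_e-1)=\sum_{1\le u<n_0}\frac{p^{h-b_u}}{u!}\,\theta_u(x_e^u)\quad\text{in } I/I^{n_0},
$$
with coefficients in $\Bbbk$. So $p^h\xi$ is a combination of the images of the elements (\ref{eq:hair}) under the maps $\D_{17}(\theta_u)$. These are zero.

{\em Step 3: A $p$-adically continuous weight system.} Define $\delta:\D_{17}(R)\to\Bbbk$ by
$$
\delta(\Gamma(X^\alpha))=\begin{cases}w(\Gamma)&\text{if }\alpha\in pH^1(\Gamma;\Z),\\0&\text{otherwise.}\end{cases}
$$
This is well defined because divisibility of $\alpha$ is invariant under $GL_{17}(\Z)$; compare the grading in \cite{pm}. The class $x_e$ is primitive, so $\delta(\xi)=-w(r\Theta)$ has valuation $a$.

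For $f\in R$ we have $\delta(\Gamma(f))=w(\Gamma)\,p^{-17}\sum_\chi\chi(f)$, where $\chi$ runs over the characters of $(\Z/p)^{17}$. Each $\chi$ sends $I$ into the ideal generated by $\zeta-1$, where $\zeta$ is a primitive $p$-th root of unity, and $v_p(\zeta-1)=1/(p-1)$. Hence
\begin{equation}\label{eq:cont}
v_p(\delta(y))\ge\frac j{p-1}-17\qquad\text{for } y\in\D_{17}(I^j).
\end{equation}

{\em Step 4: Conclusion.} By Step 2 and the section of (\ref{eq:split}), the class of $\xi$ lifts to an element of $\D_{17}(I/I^n)$ which is killed by $p^h$. In other words, there is $y\in\D_{17}(I^{n_0})$ such that $p^h(\xi+y)$ comes from $\D_{17}(I^n)$. By (\ref{eq:cont}) we have $v_p(\delta(y))>a$, so $\delta(p^h(\xi+y))$ has valuation exactly $h+a$. A second application of (\ref{eq:cont}) gives
$$
16+2a\ge\frac n{p-1}-17 ,
$$
which is the required inequality.
\end{proof}

Since $a=0$ for all but finitely many $p$, this completes the proof of Theorem~\ref{main}. Corollary~\ref{rings} follows. Indeed, two finitely generated modules over $\Z[1/(k-2)!]$ are isomorphic if they are isomorphic at each prime, and a subring of $\Q$ not containing $1/p$ lies in $\Zp$.

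\section{Three-loop calculations}

\subsection{Diagrams with an odd number of legs}

Again $\Bbbk$ is any subring of $\Q$ containing $\frac12$. There are two graphs with three loops and no separating edge. One is the tetrahedron $\Delta$. The other is the necklace $\Xi$, a square with two opposite edges doubled.

Number the vertices of $\Delta$ by $1,\dots,4$, and write $x_{ij}$ for the class of the edge from $i$ to $j$. Then $x=x_{23}$, $y=x_{31}$, $z=x_{12}$ form a basis of $H^1(\Delta;\Z)$, and
$$
x_{14}=y-z,\qquad x_{24}=z-x,\qquad x_{34}=x-y .
$$
So the classes of the oriented edges form a root system of type $A_3$. The transposition $(12)$ reverses the cyclic order at both fixed vertices, and it acts by $(x,y,z)\mapsto(-y,-x,-z)$. It follows that $\Aut\Delta=S_4$ preserves the vertex orientation and acts with determinant $1$.

Collapsing the edge $12$ makes the edges $14$ and $24$ parallel. Exchanging them induces the reflection
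$$
s:(x,y,z)\mapsto(x,\,y,\,x+y-z).
$$
The three terms of the IHX relation at the edge $12$ are $\Xi$ and two tetrahedra. The latter have opposite signs and differ by this exchange, which reverses the cyclic order at the vertex $4$. So the relation reads
\begin{equation}\label{eq:tetra}
\Delta(m)+\Delta(sm)=\pm\,\Xi(m).
\end{equation}
Up to symmetry, this is the only IHX relation which involves $\Delta$.

\begin{proposition}\label{odd}
If $-1\in GL_3(\Z)$ acts on $M$ as $-1$, then $\D_3(M)$ is isomorphic to the module of coinvariants $M_{SL_3(\Z)}$.
\end{proposition}

\begin{proof}
The necklace has an involution which reverses each of the four doubled edges and exchanges the other two. It fixes no vertex, so it preserves the vertex orientation, and it acts on $H^1$ by $-1$. Hence $\Xi(m)=0$. By Lemma~\ref{legs}(c), the elements $\Delta(m)$ generate $\D_3(M)$.

Let $H\subset GL_3(\Z)$ be the group of all $g$ with $\Delta(gm)=\det(g)\Delta(m)$ for all $m$. It contains $s$ by (\ref{eq:tetra}). It also contains $S_4\times\{\pm1\}$, which is the full automorphism group of the root system. Thus $H$ contains the permutations of $x,y,z$ and the map $\tau:(x,y,z)\mapsto(-x,y-x,z-x)$. The product $s\tau s\tau$ fixes $x$ and $y$ and sends $z$ to $z-x$. So $H$ contains all elementary matrices, and $H=GL_3(\Z)$. We obtain an epimorphism $M_{SL_3(\Z)}\to\D_3(M)$.

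Conversely, send $\Delta(m)$ to the class of $m$, and all other graphs to zero. Every $g\in GL_3(\Z)$ acts on $M_{SL_3(\Z)}$ as $\det(g)$. So this respects the symmetries of $\Delta$ and the relation (\ref{eq:tetra}), and it defines an inverse.
\end{proof}

For odd $u$ we conclude that $\B_{3,u}\cong(S^u)_{SL_3(\Z)}$. This is a torsion module, since $S^u\otimes\Q$ is a nontrivial irreducible representation. We have recovered the theorem of \cite{mo}. The torsion, however, does not vanish.

\begin{lemma}\label{torsion}
For every odd prime $p$ there are infinitely many odd $u$ with $\B_{3,u}\otimes\F_p\ne0$, where $\Bbbk=\Zp$. One of them satisfies $u+5<4p^3$.
\end{lemma}

\begin{proof}
The finite group $G=SL_3(\F_p)$ acts faithfully on $S=\F_p[x,y,z]$. The transfer $\operatorname{Tr}=\sum_{g\in G}g$ factors through the coinvariants and is linear over $S^G$. It is nonzero, by the linear independence of field automorphisms.

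Each variable is a root of $\prod_\lambda(T-\lambda)$, where $\lambda$ runs over all linear forms. This is a monic polynomial of degree $p^3$ with invariant coefficients. So $S$ is generated over $S^G$ by monomials of degree at most $3(p^3-1)$, and one of them, say $f$, has $\operatorname{Tr}f\ne0$.

The Moore determinant $L$, whose rows are $(x^{p^i},y^{p^i},z^{p^i})$ for $i=0,1,2$, is $G$-invariant of odd degree $1+p+p^2$. Therefore all $fL^j$ are nonzero in the coinvariants, and every second one has odd degree. The first such degree is at most $3p^3+p^2+p-2$.
\end{proof}

With beads in place of legs, the odd part disappears.

\begin{lemma}\label{dies}
For odd $u$, the map from $\B_{3,u}$ to the $u$-th graded piece of $Q_3$ is zero.
\end{lemma}

\begin{proof}
Let $R^-\subset I$ be the span of the elements $X^\alpha-X^{-\alpha}$. Since $\alpha$ and $-\alpha$ lie in the same $SL_3(\Z)$-orbit, $R^-$ has no coinvariants. So $\D_3(R^-)=0$ by Proposition~\ref{odd}. Every element of $S^u$ lifts to $I^u\cap R^-$, as one sees by taking the odd part of any lift.
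\end{proof}

\subsection{The groups $\K/G_k$ modulo four loops}

\begin{proof}[Proof of Theorem~\ref{three}(a)]
Let $\Bbbk=\Z[\frac16]$. We claim that $\B_{\ell,u}$ is free if $\ell\le2$, and also if $\ell=3$ and $u$ is even. For $\ell\le1$ this is Lemma~\ref{legs}(a). For $\ell=2$ the IHX relation just expresses the dumbbell graph as a difference of two theta graphs, compatibly with its symmetries. So $\B_{2,u}=(S^u)_{\Aut\Theta}$, which is free because $|\Aut\Theta|=12$ is invertible. By (\ref{eq:tetra}), $\B_{3,u}$ is a quotient of the free module $(S^u)_{S_4}$. For even $u$ the quotient map is a rational isomorphism \cite[Sec.~3.4]{mo}, and hence an isomorphism.

Let $d$ be the dimension of the part of $\B^g_{<k}\otimes\Q$ with at most three loops. By the claim, Corollary~\ref{filtration} and Lemma~\ref{dies}, the module $A/N^6$ is generated by $d$ elements. The part of $Z^g_{<k}$ with at most three loops kills the surgeries with at least four loops by (G3), and so it kills $N^6$. By (\ref{eq:ct}) its image spans a space of dimension $d$. Therefore it is injective on $A/N^6$. Its kernel is thus $N^6$, and Corollary~\ref{filtration}(c) finishes the proof.
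\end{proof}

\subsection{The kernel of the surgery map}

Let $p$ be odd and $\Bbbk=\Zp$. Theorem~\ref{three}(b) follows from Lemma~\ref{torsion} and the next estimate, since each kernel is finite.

\begin{proposition}
For every $k$,
$$
\sum_{j<k}\len\ker(\Phi^g_j\otimes\Bbbk)\ \ge\sum_{u\ \mathrm{odd},\ u+5<k}\len\B_{3,u}.
$$
\end{proposition}

\begin{proof}
Since $\Bbbk$ is local, any generating set of $\B_{\ell,u}$ contains a subset which is a basis modulo torsion. For all $\B_{\ell,u}$ of grope degree less than $k$, choose such a basis among the wheels and the diagrams of Proposition~\ref{beads}(c). Call these diagrams $D_i$. Let $F\subset A$ be the span of the corresponding knots $U_{C_i}$, where for $\ell\ge2$ we take the claspers of that proposition with $\alpha=0$. We measure $A/F$ in two ways.

First use the grope filtration. By (G2), the $U_{C_i}$ of grope degree $j$ are linearly independent in $\G_j\otimes\Bbbk$. So the $j$-th graded piece of $A/F$ is the quotient of $\G_j\otimes\Bbbk$ by these elements. This gives
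$$
\len(A/F)=\len\Tors(\B^g_{<k}\otimes\Bbbk)-\sum_{j<k}\len\ker(\Phi^g_j\otimes\Bbbk).
$$

Next use the filtration of Corollary~\ref{filtration}, refined as in its parts (a) and (b). The graded pieces of $A/F$ are quotients of the modules $\B_{\ell,u}/\langle D_i\rangle\cong\Tors\B_{\ell,u}$. By Lemma~\ref{dies}, those with $\ell=3$ and $u$ odd are zero. This gives
$$
\len(A/F)\le\len\Tors(\B^g_{<k}\otimes\Bbbk)-\sum_{u\ \mathrm{odd},\ u+5<k}\len\B_{3,u}.
$$
Comparing the two formulas proves the proposition.
\end{proof}

\subsection{Chord diagrams and orientation reversal}

\begin{proof}[Proof of Theorem~\ref{chords}]
Let $p\ge5$, and let $u\ge3$ be one of the odd integers of Lemma~\ref{torsion}. Lemma~\ref{pbw} applies with $q=3$ and $s=u+2$. It gives an epimorphism from $\A^I_s\otimes\Zp$ to $\B_{3,u}$ which turns $\rho$ into $-1$. Compose it with a nonzero map $\B_{3,u}\to\F_p$ to obtain $W$. Some chord diagram $D$ has $W(D)\ne0$, and then $W(D-\rho D)=2W(D)\ne0$.
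\end{proof}

\begin{proof}[Proof of Corollary~\ref{either}]
Suppose that $\A^I$ has no $p$-torsion for some $p\ge5$. Then the element $D-\rho D$ just found has infinite order, so a rational weight system takes different values on $D$ and $\rho D$. Composing it with the Kontsevich integral gives a Vassiliev invariant which is not preserved by reversal of knots, compare \cite{bn}.
\end{proof}

\end{document}
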